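\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ddb}{i\partial\bar\partial}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}

\title{Spectral Ricci bounds and birational versus topological stability of projective space}
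\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of complex projective space among compact K\"ahler manifolds whose Ricci curvature is bounded below in the spectral sense, or only on average. We show that the Fubini--Study metric still has the largest volume, and that almost maximal volume, with an explicit gap, forces the manifold to be a rational variety. In contrast, spectral bounds survive blow-ups along arbitrary complex submanifolds with arbitrarily small loss, however small the coefficient of the Laplacian. Topological stability therefore fails in every complex dimension $n\geq2$. Together, these results characterise rationality in terms of curvature and volume. Finally, we show that a compact K\"ahler surface carries a K\"ahler metric of spectrally positive Ricci curvature if and only if it is rational.
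\end{abstract}

\section{Introduction and main results}

Positive Ricci curvature is a very restrictive condition on a compact K\"ahler manifold $(X,\omega)$. It forces $X$ to be Fano, and Fano manifolds of a given complex dimension $n$ form finitely many deformation families \cite{KMM}. Among them, projective space is extremal. Zhang \cite{Zh}, extending Fujita's theorem for K\"ahler--Einstein metrics \cite{Fu}, proved that $\Ric(\omega)\geq(n+1)\omega$ bounds the volume of $X$ by that of the Fubini--Study metric. In an appendix to \cite{Zh}, Liu showed that almost maximal volume forces $X$ to be biholomorphic to $\PP^n$.

Many theorems of comparison geometry remain true when the pointwise curvature bound is weakened to a \emph{spectral} one, see for example \cite{AX1}. Let $\rho_\omega(p)$ be the smallest eigenvalue of the Ricci tensor at $p$. For $\gamma>0$, we set
\begin{equation*}
\Lambda_\gamma(\omega)=\lambda_1(-\gamma\Delta+\rho_\omega),\qquad
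\bar\rho(\omega)=\frac{\int_X\rho_\omega\,\omega^n}{\int_X\omega^n},\qquad
\V(\omega)=\frac1{(2\pi)^n}\int_X\omega^n .
\end{equation*}
Then $\min\rho_\omega\leq\Lambda_\gamma(\omega)\leq\bar\rho(\omega)$, and for a fixed metric $\Lambda_\gamma(\omega)\to\min\rho_\omega$ as $\gamma\to0$. The Fubini--Study metric with $\Ric=(n+1)\omega$ has $\V=1$.

This leads to the \emph{almost-rigidity problem} for spectral Ricci bounds in K\"ahler geometry: does $\Lambda_\gamma\geq n+1$ imply $\V\leq1$, and which manifolds come close to equality? In this article, we answer the first question, and answer the second up to birational equivalence, in all dimensions and for all $\gamma>0$. One might expect Liu's theorem to persist at least for small $\gamma$. It turns out that it fails for every $\gamma$, and that the stable object is the \emph{birational class} of $\PP^n$.

Throughout, $X$ is a compact connected K\"ahler manifold of complex dimension $n\geq2$. Our stability result needs only the weakest of the above hypotheses.

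\begin{thm}[Volume bound and birational stability]\label{thm.main1}
Suppose that $\bar\rho(\omega)\geq n+1$, which holds in particular if $\Lambda_\gamma(\omega)\geq n+1$ for some $\gamma>0$. Then $\V(\omega)\leq1$. Moreover, if
\begin{equation}\label{eq.gap}
\V(\omega)>1-(n+1)^{-(n+1)},
\end{equation}
then $X$ is a rational projective variety.
\end{thm}

The next theorem shows that the conclusion cannot be improved to a biholomorphism, or even to a bound on the topology. It also applies to holomorphic sectional curvature. We write $h_\omega(p)$ for its minimum at $p$, and $\Lambda^h_\gamma(\omega)=\lambda_1(-\gamma\Delta+h_\omega)$.

\begin{thm}[Spectral bounds under blow-ups]\label{thm.main2}
Let $Y\subset X$ be a closed connected complex submanifold of codimension at least two, and let $U$ be a neighbourhood of $Y$. For every K\"ahler metric $\omega$ on $X$ and all $\gamma,\eps>0$, the blow-up $\Bl_YX$ carries a K\"ahler metric $\widetilde\omega$ which agrees with $\omega$ over $X\setminus U$ and satisfies
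\begin{equation*}
\Lambda_\gamma(\widetilde\omega)>\Lambda_\gamma(\omega)-\eps,\qquad
\Lambda^h_\gamma(\widetilde\omega)>\Lambda^h_\gamma(\omega)-\eps,\qquad
\abs{\V(\widetilde\omega)-\V(\omega)}<\eps .
\end{equation*}
In particular, every manifold obtained from $\PP^n$ by finitely many blow-ups along submanifolds carries a K\"ahler metric with $\Lambda_\gamma\geq n+1$ and $\V>1-\eps$.
\end{thm}

Combining the two theorems, we can recognise rationality from curvature. By a \emph{modification} of $X$ we mean a compact K\"ahler manifold with a bimeromorphic holomorphic map onto $X$.

\begin{cor}[A metric characterisation of rationality]\label{cor.rational}
Fix $\gamma>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is a rational projective variety.
\item[(ii)] Some modification of $X$ carries K\"ahler metrics with $\Lambda_\gamma\geq n+1$ and $\V$ arbitrarily close to $1$.
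\item[(iii)] Some modification of $X$ carries a K\"ahler metric with $\bar\rho\geq n+1$ which satisfies \eqref{eq.gap}.
\end{enumerate}
\end{cor}

Our last result concerns spectral positivity with no assumption on the volume. Recall that a projective manifold $X$ is of \emph{Fano type} if there is an effective $\Q$-divisor $D$ such that $(X,D)$ is klt and $-(K_X+D)$ is ample.

\begin{thm}[Spectrally positive K\"ahler manifolds]\label{thm.main3}
Each of the following properties implies the next.
\begin{enumerate}
\item[(a)] $X$ is obtained from a manifold of Fano type by finitely many blow-ups along submanifolds.
\item[(b)] For every $\gamma>0$, $X$ carries a K\"ahler metric with $\Lambda_\gamma>0$.
\item[(c)] $X$ carries a K\"ahler metric with $\bar\rho>0$.
\item[(d)] $X$ is projective and rationally connected.
\end{enumerate}
If $n=2$, all four properties are equivalent to the rationality of $X$.
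\end{thm}

Property (b) is thus much weaker than the Fano condition. For example, it holds for the blow-up of $\PP^2$ at the sixteen base points of a general pencil of quartics. The members $C$ of the pencil satisfy $-K_X\cdot C=-4$, so $-K_X$ is not even pseudoeffective. We do not know whether (d) implies (b) or (c) when $n\geq3$, and we do not claim that the gap in \eqref{eq.gap} is optimal.

\subsection{Comparison to previous rigidity and flexibility results}

The results closest to Theorem \ref{thm.main1} are those of Fujita \cite{Fu} and of Zhang and Liu \cite{Zh}; see also Datar--Seshadri--Song \cite{DSS} for the corresponding metric almost-rigidity. These concern Fano manifolds, and the volume bounds rest on the theory of K-stability. In the Riemannian setting, Antonelli and Xu \cite{AX1} proved a sharp spectral Bishop--Gromov theorem in real dimension $d$ for $\gamma\leq\frac{d-1}{d-2}$, with the round sphere as model. Theorem \ref{thm.main1} requires no restriction on $\gamma$.

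Our proof uses classical tools of algebraic geometry. Jets of sections were combined with slope estimates by Ran and Clemens \cite{RC} to obtain non-sharp degree bounds for Fano varieties. We also use differentiation of sections with respect to a moving point, as in \cite{KMM,EKL}, and the semigroups of exponents familiar from Okounkov bodies \cite{LM}. The last step relies on the characterisation of $\PP^n$ by Seshadri constants due to Liu and Zhuang \cite{LZ}.

On the flexible side, Antonelli and Xu \cite{AX2} showed that spectral Ricci bounds pass to connected sums when $\gamma$ exceeds a dimensional threshold. Small values of $\gamma$ are related to Bakry--\'Emery curvature \cite{CMT}. There, topology has been inserted at \emph{points} by Reiser and Tripaldi \cite{RT} and, with a warping function in place of the weight, by Hupp, Naber and Wang \cite{HNW}. Theorem \ref{thm.main2} allows centres of any dimension and any $\gamma>0$, and stays within the K\"ahler category.

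For the scalar curvature of K\"ahler metrics, positivity is preserved by blowing up points, by work of Hitchin \cite{Hi} and Brown \cite{Br}. Yau \cite[Problem 67]{Ya} asked whether positive holomorphic sectional curvature is preserved by blow-ups. The statement on $\Lambda^h_\gamma$ settles the spectral analogue of his question, but says nothing about the pointwise one. Finally, the implication from (c) to (d) is known through the work of Campana--Demailly--Peternell \cite{CDP} and Li--Zhang--Zhang \cite{LZZ}. We include its short proof for completeness.

\subsection{Outline of the proofs and organisation of the article}

For Theorem \ref{thm.main2}, we construct a $U(k)$-invariant K\"ahler metric on the blow-up of $\C^k$. It has nonnegative curvature on a large region, where it approaches a thin cone. We then open this cone \emph{logarithmically slowly} until it is exactly Euclidean. The negative curvature created in this way is an arbitrarily small multiple of the inverse square of the distance, and is absorbed by a \emph{Hardy inequality} in the directions normal to $Y$. Logarithmic cutoffs and a normal Hardy inequality are combined in a similar manner by Buzano and Wang \cite{BW} to control Perelman's entropy.

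For Theorem \ref{thm.main1}, we reduce to the case where $\omega$ is the curvature of an ample line bundle $L$. The Bochner formula, applied to a Wronskian of all sections of $L^m$, bounds their average order of vanishing at a general point. Counting monomials then gives the volume bound. If this bound is almost attained, the sections generate jets of very high order. This property passes to the end product of a minimal model program and identifies it as $\PP^n$.

Section \ref{sec.prelim} fixes notation and contains the Bochner estimate. We prove Theorem \ref{thm.main2} in Section \ref{sec.blowup}, Theorem \ref{thm.main1} and Corollary \ref{cor.rational} in Section \ref{sec.stability}, and Theorem \ref{thm.main3} in Section \ref{sec.positive}.

\section{Preliminaries and notation}\label{sec.prelim}

We write $\omega=ig_{a\bar b}\,dz^a\wedge d\bar z^b$ and $\Ric(\omega)=-\ddb\log\det(g_{a\bar b})$. For real functions $u$, we set
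\begin{equation*}
\Box u=\tr_\omega\ddb u=\tfrac12\Delta u,\qquad
\abs{\partial u}^2=\tr_\omega(i\partial u\wedge\bar\partial u)=\tfrac12\abs{\nabla u}^2 .
\end{equation*}
Curvature forms of a line bundle $L$ lie in $2\pi c_1(L)$. Thus $\V(\omega)$ is the intersection number $(L^n)$ if $\omega\in2\pi c_1(L)$. By the variational formula
\begin{equation*}
\Lambda_\gamma(\omega)=\inf\Big\{\int_X\big(\gamma\abs{\nabla u}^2+\rho_\omega u^2\big)\,\omega^n \;:\; \int_Xu^2\,\omega^n=1\Big\},
\end{equation*}
the function $\gamma\mapsto\Lambda_\gamma(\omega)$ is nondecreasing and concave, hence continuous on $(0,\infty)$. The same holds for $\Lambda_\gamma^h$. Replacing $\omega$ by $c\omega$ divides $\Lambda_\gamma$, $\Lambda^h_\gamma$ and $\bar\rho$ by $c$, and multiplies $\V$ by $c^n$.

\begin{lem}[Integrated Bochner inequality]\label{lem.Bochner}
Let $A$ be a Hermitian holomorphic line bundle with curvature form $\Theta$. If $(T^*X)^{\otimes J}\otimes A$ has a nonzero holomorphic section, then
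\begin{equation*}
J\int_X\rho_\omega\,\omega^n\leq\int_X(\tr_\omega\Theta)\,\omega^n .
\end{equation*}
In particular, if $\bar\rho(\omega)>0$, then $h^{2,0}(X)=0$ and $X$ is projective.
\end{lem}

\begin{proof}
Let $\zeta$ be such a section. Since $\omega$ is K\"ahler, the $\omega$-trace of the curvature of $TX$ is the Ricci endomorphism. Hence
\begin{equation*}
\Box\abs\zeta^2\geq\abs{\nabla\zeta}^2+(J\rho_\omega-\tr_\omega\Theta)\abs\zeta^2,\qquad
\big|\partial\abs\zeta^2\big|^2\leq\abs{\nabla\zeta}^2\abs\zeta^2 .
\end{equation*}
For $\eps>0$, it follows that
\begin{equation*}
\Box\log(\abs\zeta^2+\eps)\geq\frac{\abs\zeta^2}{\abs\zeta^2+\eps}\,(J\rho_\omega-\tr_\omega\Theta).
\end{equation*}
We integrate and let $\eps\to0$. For the last assertion, take $J=2$ and $A$ trivial, and apply Kodaira's embedding theorem.
\end{proof}

We will also need the standard formulas for Calabi's ansatz on $\C^k\setminus\{0\}$, see \cite{Ca,WZ}. Let $\eta=\ddb f(t)$, where $t=\log\abs z^2$ and $f',f''>0$. We set
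\begin{equation*}
x=f'(t),\qquad \tau=\log x,\qquad \beta(\tau)=\frac{d\tau}{dt},
\end{equation*}
and denote $\tau$-derivatives by dots. The Euclidean metric corresponds to $\beta\equiv1$. The curvature is determined by the three functions
\begin{equation}\label{eq.ABC}
\mathsf A=-\frac{\dot\beta+\ddot\beta}{x},\qquad \mathsf B=-\frac{\dot\beta}{x},\qquad \mathsf C=\frac{2(1-\beta)}{x}.
\end{equation}
The Ricci eigenvalues are $\mathsf A+(k-1)\mathsf B$ and $\mathsf B+\frac k2\mathsf C$. If the components of a unit vector along and orthogonal to the complex radial line have lengths $a$ and $b$, its holomorphic sectional curvature is $\mathsf Aa^4+4\mathsf Ba^2b^2+\mathsf Cb^4$. Finally,
\begin{equation}\label{eq.logx}
x\,\Box\log x=(k-1)\beta+\dot\beta,\qquad x\,\abs{\partial\log x}^2=\beta .
\end{equation}

\section{Topological instability of $\PP^n$}\label{sec.blowup}

In this section we prove Theorem \ref{thm.main2}. Let $k\geq2$ be the codimension of $Y$. Fix a smooth nondecreasing function $\chi:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The construction has two parameters: a large number $T\geq1$, and a small number $\delta>0$ which is chosen after $T$. Constants denoted by $C$ depend on neither of them.

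\begin{defn}
For $\tau\geq0$, we set
\begin{equation*}
\beta_0(\tau)=\frac{1-e^{-2k\tau}}{2k},\qquad
\beta(\tau)=\big(1-\chi(\tau/T)\big)\beta_0(\tau)+\chi(\tau/T).
\end{equation*}
Let $\tau:\R\to(0,\infty)$ be the solution of $d\tau/dt=\beta(\tau)$ with $\tau(t)=t$ for $t\geq2T$. We define functions $\xi$ and $G$ of $s>0$ by
\begin{equation*}
\xi(s)=e^{\tau(\log s)},\qquad sG'(s)=\xi(s)-s,\qquad G(s)=0\quad\text{for }s\geq e^{2T}.
\end{equation*}
The \emph{model metric} is $\eta_T=\ddb\big(\abs z^2+G(\abs z^2)\big)$.
\end{defn}

This is the metric of Calabi's ansatz with profile $\beta$ and $x=\xi(\abs z^2)$.

\begin{lem}[Properties of the model]\label{lem.model}
The form $\eta_T$ extends to a K\"ahler metric on $\Bl_0\C^k$ which is Euclidean for $\abs z^2\geq e^{2T}$. The function $x$ extends smoothly, with $x\geq1$, and
\begin{equation}\label{eq.model}
\min\{\rho_{\eta_T},h_{\eta_T}\}\geq-\frac{C}{Tx},\qquad
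\Box\log x\geq\frac1{4x},\qquad
\abs{\partial\log x}^2\leq\frac1x .
\end{equation}
\end{lem}

\begin{proof}
For $\tau\leq T$, the differential equation reads $\frac{d}{dt}(e^{2k\tau}-1)=e^{2k\tau}-1$. Hence $\xi(s)=(1+cs)^{1/2k}$ near $s=0$, for some $c>0$. The potential is therefore $\log s+\psi(s)$, with $\psi$ smooth at $0$ and $\psi'(0)>0$. In a chart $z=(\zeta,\zeta v)$ of the blow-up, $\eta_T$ extends smoothly, and along $\zeta=0$ it equals
\begin{equation*}
\ddb\log(1+\abs v^2)+\psi'(0)(1+\abs v^2)\,i\,d\zeta\wedge d\bar\zeta>0 .
\end{equation*}

We next estimate the curvature. Write $E=e^{-2k\tau}\leq1$. For $\tau\leq T$, \eqref{eq.ABC} gives
\begin{equation*}
x\mathsf A=(2k-1)E,\qquad x\mathsf B=-E,\qquad x\mathsf C\geq2-\tfrac1k\geq\tfrac32 .
\end{equation*}
Both Ricci eigenvalues are thus nonnegative. So is the holomorphic sectional curvature, because $x^2\mathsf A\mathsf C\geq\frac92E\geq4x^2\mathsf B^2$. For $\tau\geq T$, we have $\abs{\dot\beta}+\abs{\ddot\beta}\leq C/T$ and $\beta\leq1$. Hence $\mathsf A,\mathsf B\geq-C/(Tx)$ and $\mathsf C\geq0$, which proves the first estimate.

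Finally, since $\chi'\geq0$ and $\beta_0\leq1$,
\begin{equation*}
(k-1)\beta+\dot\beta\geq(1-\chi)\Big(\frac{k-1}{2k}(1-E)+E\Big)+(k-1)\chi\geq\frac14 ,
\end{equation*}
where $\chi=\chi(\tau/T)$. The other two estimates now follow from \eqref{eq.logx}.
\end{proof}

To transplant the model, we choose a smooth function $s\geq0$ on $X$ which vanishes exactly on $Y$ and has the following property. In local holomorphic coordinates $(z,w)\in\C^k\times\C^{n-k}$ with $Y=\{z=0\}$,
\begin{equation}\label{eq.s}
s=\sum_{a,b=1}^kH_{a\bar b}(z,w)\,z^a\bar z^b ,
\end{equation}
where $H$ is smooth and Hermitian, and $H(0,w)$ is the metric induced by $\omega$ on the normal bundle. This property is invariant under changes of such coordinates, so $s$ can be constructed with a partition of unity. We set
\begin{equation*}
\omega_\delta=\omega+\delta^2\,\ddb\,G(s/\delta^2),\qquad
x_\delta=\delta^2\xi(s/\delta^2),\qquad
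N_\delta=\{s\leq\delta^2e^{2T}\}\subset\widetilde X=\Bl_YX .
\end{equation*}
If $\zeta$ is a local equation of the exceptional divisor, then $s/\abs\zeta^2$ is smooth and positive by \eqref{eq.s}. Consequently, $\omega_\delta$ extends to a smooth closed form on $\widetilde X$, and $x_\delta$ to a smooth positive function. Outside $N_\delta$, we have $\omega_\delta=\omega$ and $x_\delta=s$.

\begin{prop}[Curvature and Hardy estimates]\label{prop.Hardy}
For each $T$ and all sufficiently small $\delta$, the form $\omega_\delta$ is K\"ahler and
\begin{equation}\label{eq.curv}
\min\{\rho_{\omega_\delta},h_{\omega_\delta}\}\geq-\frac C{Tx_\delta}\quad\text{on }N_\delta,\qquad
\abs{\nabla\log x_\delta}^2\leq\frac C{x_\delta}\quad\text{on }\widetilde X .
\end{equation}
Moreover, every $u\in C^\infty(\widetilde X)$ satisfies
\begin{equation}\label{eq.Hardy}
\int_{\widetilde X}\frac{u^2}{x_\delta}\,\omega_\delta^n\leq C\int_{\widetilde X}\big(\abs{\nabla u}^2+u^2\big)\,\omega_\delta^n .
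\end{equation}
Here all norms are taken with respect to $\omega_\delta$.
\end{prop}

\begin{proof}
Given $p\in Y$, choose coordinates as above which are centred at $p$ and unitary at $p$, so that $H(0,0)$ is the identity. After dilating the coordinates by $\delta$, the function $s/\delta^2$ becomes
\begin{equation*}
\sum H_{a\bar b}(\delta z,\delta w)\,z^a\bar z^b=\abs z^2(1+e_\delta).
\end{equation*}
The functions $z^a\bar z^b/\abs z^2$ are smooth on the blow-up. Hence $e_\delta\to0$ smoothly on compact subsets of $\Bl_0\C^k\times\C^{n-k}$. As $G(s)-\log s$ is smooth on $[0,\infty)$, we obtain in the same sense
\begin{equation*}
\delta^{-2}\omega_\delta\to\eta_T+\ddb\abs w^2,\qquad\delta^{-2}x_\delta\to x .
\end{equation*}
The convergence is uniform in $p$, by compactness of $Y$. The estimates \eqref{eq.model} are unaffected by taking the product with a flat factor. Therefore, for small $\delta$, the form $\omega_\delta$ is positive on $N_\delta$, the first estimate in \eqref{eq.curv} holds, and
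\begin{equation}\label{eq.local}
x_\delta\,\Box\log x_\delta\geq\tfrac15,\qquad x_\delta\,\abs{\partial\log x_\delta}^2\leq2\qquad\text{on }N_\delta .
\end{equation}

For the metric $\omega$, the same dilation at scale $\sqrt s$ shows that $s\,\Box\log s\to k-1$ and $s\abs{\partial\log s}^2\to1$ as $s\to0$. Thus \eqref{eq.local} remains true over a neighbourhood of $Y$ which is independent of $T$ and $\delta$. Outside this neighbourhood, $\omega_\delta=\omega$ and $x_\delta=s$ are fixed. This gives the second estimate in \eqref{eq.curv}, as well as
\begin{equation*}
\Delta\log x_\delta\geq\frac2{5x_\delta}-C\qquad\text{on }\widetilde X .
\end{equation*}
Multiplying by $u^2$ and integrating by parts, we find
\begin{equation*}
\frac25\int\frac{u^2}{x_\delta}\leq C\int u^2+C\int\frac{\abs u\abs{\nabla u}}{\sqrt{x_\delta}}
\leq\frac15\int\frac{u^2}{x_\delta}+C\int\big(\abs{\nabla u}^2+u^2\big),
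\end{equation*}
which is \eqref{eq.Hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main2}]
We give the argument for $\Lambda_\gamma$. For $\Lambda_\gamma^h$, one replaces $\rho$ by $h$ throughout. By continuity, we can fix $\gamma'\in(0,\gamma)$ such that $\Lambda:=\Lambda_{\gamma'}(\omega)>\Lambda_\gamma(\omega)-\eps/2$.

\emph{Step 1: localisation.}
Consider the function
\begin{equation*}
\vartheta=\frac\pi2\,\chi\Big(\frac{\log(x_\delta/\delta^2)}{2T}\Big).
\end{equation*}
It vanishes on $N_\delta$ and equals $\pi/2$ where $x_\delta\geq\delta^2e^{4T}$. By \eqref{eq.curv}, $\abs{\nabla\vartheta}^2\leq C/(T^2x_\delta)$. Given $u\in C^\infty(\widetilde X)$, we set $u_1=u\sin\vartheta$ and $u_2=u\cos\vartheta$, so that
\begin{equation}\label{eq.IMS}
u^2=u_1^2+u_2^2,\qquad
\abs{\nabla u}^2=\abs{\nabla u_1}^2+\abs{\nabla u_2}^2-\abs{\nabla\vartheta}^2u^2 .
\end{equation}
Since $u_1$ vanishes on $N_\delta$, it is a test function on $(X,\omega)$. Hence
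\begin{equation}\label{eq.u1}
\int\big(\gamma'\abs{\nabla u_1}^2+(\rho_{\omega_\delta}-\Lambda)u_1^2\big)\,\omega_\delta^n\geq0 .
\end{equation}
Assume now that $\delta^2e^{4T}\leq1/T$. On the support of $u_2$, we then have $1\leq1/(Tx_\delta)$, and therefore
\begin{equation}\label{eq.u2}
\rho_{\omega_\delta}-\Lambda\geq-\frac C{Tx_\delta}.
\end{equation}
Indeed, this follows from \eqref{eq.curv} inside $N_\delta$, and from the boundedness of $\rho_\omega$ outside $N_\delta$.

\emph{Step 2: absorbing the error.}
Combining \eqref{eq.IMS}--\eqref{eq.u2} with the Hardy inequality \eqref{eq.Hardy}, we obtain
\begin{equation*}
\int\big(\gamma'\abs{\nabla u}^2+(\rho_{\omega_\delta}-\Lambda)u^2\big)\,\omega_\delta^n
\geq-\frac CT\int\frac{u^2}{x_\delta}\,\omega_\delta^n
\geq-\frac{C_1}T\int\big(\abs{\nabla u}^2+u^2\big)\,\omega_\delta^n ,
\end{equation*}
with $C_1$ independent of $T$ and $\delta$. We choose $T$ so large that $C_1/T<\min\{\gamma-\gamma',\eps/2\}$. Then $\Lambda_\gamma(\omega_\delta)>\Lambda_\gamma(\omega)-\eps$ for all small $\delta$.

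For small $\delta$, the set $N_\delta$ lies over $U$. The rescaling in the proof of Proposition \ref{prop.Hardy} shows that its volume tends to zero with $\delta$, both for $\omega$ and for $\omega_\delta$. Hence $\V(\omega_\delta)\to\V(\omega)$, and $\widetilde\omega=\omega_\delta$ has the required properties.

For the last assertion, we start with the Fubini--Study metric, apply the result to each blow-up in turn, and rescale by a factor close to $1$.
\end{proof}

\section{Birational stability of $\PP^n$}\label{sec.stability}

In this section we prove Theorem \ref{thm.main1}. We begin with a criterion for rationality. We write $\epsilon(A,p)$ for the Seshadri constant of an ample $\Q$-divisor $A$ at a smooth point $p$. It is homogeneous and superadditive in $A$, and $\epsilon(A,p)\geq j/m$ whenever the line bundle $\OO(mA)$ generates $j$-jets at $p$, see \cite[Section 5.1]{La}. We use the following two results.

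\begin{prop}[Corollary 1.3.3 of \cite{BCHM}]\label{prop.BCHM}
Let $(X,D)$ be a projective $\Q$-factorial klt pair such that $K_X+D$ is not pseudoeffective. Then some $(K_X+D)$-minimal model program $\phi:X\dashrightarrow X'$ ends with a Mori fibre space $X'\to Z$. In particular, $\phi$ is a birational contraction, $(X',\phi_*D)$ is $\Q$-factorial and klt, $\dim Z<\dim X$, the relative Picard number is one, and $-(K_{X'}+\phi_*D)$ is relatively ample.
\end{prop}

\begin{prop}[Liu--Zhuang \cite{LZ}]\label{prop.LZ}
Let $F$ be a klt Fano variety of dimension $d$. If $\epsilon(-K_F,p)>d$ at some smooth point $p$, then $F\cong\PP^d$.
\end{prop}

\begin{lem}[A criterion for rationality]\label{lem.criterion}
Let $L$ be an ample line bundle on $X$, and let $a>0$ satisfy $(-K_X\cdot L^{n-1})\geq a\,(L^n)$. Suppose that there are positive integers $l,m$ with $al>nm$ such that, for every $q>n$, the bundle $L^{mq}$ generates $l(q-n)$-jets at some point. Then $X$ is rational.
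\end{lem}

\begin{proof}
Generation of jets is a Zariski open condition, so the hypothesis holds for all $q$ simultaneously at a very general point $p$. Choose a rational number $t<a$ with $tl>nm$. Since $((K_X+tL)\cdot L^{n-1})<0$, the divisor $K_X+tL$ is not pseudoeffective. We pick $D\sim_\Q tL$ with $(X,D)$ klt and apply Proposition \ref{prop.BCHM}. The divisor $L'=\phi_*L$ is big. As the relative Picard number is one, $L'$ is relatively ample.

We may assume that $\phi$ is an isomorphism near $p$, and that the fibre $F$ through $p'=\phi(p)$ is klt and smooth at $p'$. Let $d=\dim F\geq1$. Then
\begin{equation*}
-K_F=-(K_{X'}+tL')|_F+tL'|_F
\end{equation*}
is a sum of two ample classes. Since $\phi$ extracts no divisors, sections of $L^{mq}$ push forward to sections of $\OO(mqL')$, which is a line bundle for sufficiently divisible $q$. Their restrictions to $F$ generate $l(q-n)$-jets at $p'$. Letting $q\to\infty$, we obtain
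\begin{equation*}
\epsilon(-K_F,p')\geq t\,\epsilon(L'|_F,p')\geq\frac{tl}m>n\geq d .
\end{equation*}
Proposition \ref{prop.LZ} gives $F\cong\PP^d$. The left-hand side therefore equals $d+1$, which forces $d=n$. Thus $X'=F\cong\PP^n$.
\end{proof}

To produce the required jets, we record the lowest terms of sections of an ample line bundle $L$ at a general point. We order the multi-indices $\alpha\in\N^n$ first by their degree $\abs\alpha$ and then lexicographically. This is a well-ordering which is compatible with addition.

Fix a coordinate ball $B\subset X$ on which $L$ is trivial, and let $N_m=h^0(X,L^m)$. A basis of $H^0(X,L^m)$ defines a holomorphic map $\Phi_m:B\to\C^{N_m}$.

\begin{defn}
We let $\Gamma_m$ be the set of all $\alpha\in\N^n$ such that $\partial^\alpha\Phi_m$ is not a linear combination of the $\partial^{\alpha'}\Phi_m$, $\alpha'<\alpha$, with coefficients meromorphic on $B$.
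\end{defn}

\begin{lem}[Exponents at a general point]\label{lem.exponents}
The sets $\Gamma_m$ have the following properties.
\begin{enumerate}
\item[(i)] $\Gamma_m$ has $N_m$ elements, and $\Gamma_m+\Gamma_{m'}\subset\Gamma_{m+m'}$.
\item[(ii)] If $\alpha\in\Gamma_m$ and $0\leq\alpha'_i\leq\alpha_i$ for all $i$, then $\alpha'\in\Gamma_m$.
\item[(iii)] The generic rank of the evaluation of $j$-jets of sections of $L^m$ is $\#\{\alpha\in\Gamma_m:\abs\alpha\leq j\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p$ outside a countable union of proper analytic subsets of $B$, every finite family of vectors $\partial^\alpha\Phi_m(p)$ has its generic rank. By linear duality, $\Gamma_m$ is then the set of lowest exponents in the Taylor series at $p$ of the nonzero sections of $L^m$. This gives (i) and (iii).

For (ii), suppose that $\alpha\notin\Gamma_m$, and differentiate the corresponding linear relation with respect to $z_i$. The result expresses $\partial^{\alpha+e_i}\Phi_m$ through derivatives with smaller multi-indices. Hence $\alpha+e_i\notin\Gamma_m$.
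\end{proof}

The curvature enters through the following estimate.

\begin{prop}[Average order of vanishing]\label{prop.Wronski}
If $\omega\in2\pi c_1(L)$, then for all $m\geq1$,
\begin{equation*}
\bar\rho(\omega)\sum_{\alpha\in\Gamma_m}\abs\alpha\leq n\,m\,N_m .
\end{equation*}
\end{prop}

\begin{proof}
Let $\mathcal W_0=H^0(X,L^m)\otimes\OO_X$, and let $\mathcal W_{j+1}$ be the kernel of the $\OO_X$-linear evaluation map from $\mathcal W_0$ to the bundle of $j$-jets of $L^m$. These sheaves form a decreasing filtration, with inclusions
\begin{equation*}
\mathcal G_j:=\mathcal W_j/\mathcal W_{j+1}\subset\operatorname{Sym}^jT^*X\otimes L^m .
\end{equation*}
By Lemma \ref{lem.exponents}, $\mathcal G_j$ has rank $r_j=\#\{\alpha\in\Gamma_m:\abs\alpha=j\}$. For large $j$, the sheaf $\mathcal W_j$ is torsion-free of rank zero, and so it vanishes.

The $\mathcal G_j$ are torsion-free, hence locally free outside an analytic set of codimension at least two. On the complement of this set, we obtain a nonzero map
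\begin{equation*}
\OO_X\cong\det\mathcal W_0\cong\bigotimes_j\det\mathcal G_j\longrightarrow
\bigotimes_j\textstyle\bigwedge^{r_j}\big(\operatorname{Sym}^jT^*X\otimes L^m\big)
\subset(T^*X)^{\otimes J}\otimes L^{mN_m},
\end{equation*}
where $J=\sum_jjr_j=\sum_{\alpha\in\Gamma_m}\abs\alpha$. It extends to all of $X$ by Hartogs' theorem. We now apply Lemma \ref{lem.Bochner} with $\Theta=mN_m\,\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main1}]
Consider the scale-invariant quantity $v=\bar\rho(\omega)^n\V(\omega)$. It suffices to show, whenever $\bar\rho=\bar\rho(\omega)>0$, that $v\leq(n+1)^n$, and that $X$ is rational if
\begin{equation}\label{eq.v}
v>(n+1)^n-\frac1{n+1}.
\end{equation}
By Lemma \ref{lem.Bochner}, $h^{2,0}(X)=0$, so $\omega$ is a smooth limit of K\"ahler forms whose classes lie in $2\pi H^2(X,\Q)$. Both $\bar\rho$ and $v$ are continuous under smooth convergence. After rescaling, we may thus assume that $\omega\in2\pi c_1(L)$ for an ample line bundle $L$. We set
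\begin{equation*}
\sigma=\frac n{\bar\rho},\qquad R=\frac{n+1}{\bar\rho}.
\end{equation*}

\emph{Step 1: the volume bound.}
Proposition \ref{prop.Wronski} gives
\begin{equation}\label{eq.count}
\frac{mN_m}{\bar\rho}=(R-\sigma)\,mN_m\leq\sum_{\alpha\in\Gamma_m}\big(Rm-\abs\alpha\big)_+ .
\end{equation}
As $m\to\infty$, we have $N_m\sim(L^n)\,m^n/n!$ and
\begin{equation}\label{eq.simplex}
\sum_{\alpha\in\N^n}\big(Rm-\abs\alpha\big)_+\sim\frac{(Rm)^{n+1}}{(n+1)!}.
\end{equation}
Therefore $(L^n)/\bar\rho\leq R^{n+1}/(n+1)$, which says that $v\leq(n+1)^n$.

\emph{Step 2: large exponents in every direction.}
Now assume \eqref{eq.v}, and fix $i\in\{1,\dots,n\}$. Suppose that $\alpha_i\leq\sigma m$ for all $m$ and all $\alpha\in\Gamma_m$. The terms with $\alpha_i>\sigma m$ can then be omitted from \eqref{eq.simplex} when we estimate \eqref{eq.count}. Their sum is asymptotic to $((R-\sigma)m)^{n+1}/(n+1)!$, so
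\begin{equation*}
\frac{(L^n)}{\bar\rho}\leq\frac{R^{n+1}-(R-\sigma)^{n+1}}{n+1}
=\frac1{\bar\rho^{\,n+1}}\Big((n+1)^n-\frac1{n+1}\Big).
\end{equation*}
This contradicts \eqref{eq.v}. By Lemma \ref{lem.exponents}(ii), there are thus integers $m_i$ and $l_i>\sigma m_i$ with $l_ie_i\in\Gamma_{m_i}$. Let $m=m_1\cdots m_n$ and $l=\min_i\,l_im/m_i$. By Lemma \ref{lem.exponents}(i) and (ii),
\begin{equation}\label{eq.vertices}
l>\sigma m\qquad\text{and}\qquad 0,\,le_1,\dots,le_n\in\Gamma_m .
\end{equation}

\emph{Step 3: rationality.}
Let $q>n$ and $\abs\alpha\leq l(q-n)$. The integers $q_i=\lceil\alpha_i/l\rceil$ have sum at most $q$, so \eqref{eq.vertices} implies $\sum_iq_i\,le_i\in\Gamma_{mq}$. Hence $\alpha\in\Gamma_{mq}$ by Lemma \ref{lem.exponents}(ii). By part (iii) of the same lemma, $L^{mq}$ generates $l(q-n)$-jets at a general point. Furthermore,
\begin{equation*}
\frac{(-K_X\cdot L^{n-1})}{(L^n)}=\frac{\int_X\Ric(\omega)\wedge\omega^{n-1}}{\int_X\omega^n}\geq\bar\rho,
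\qquad \bar\rho\,l>nm .
\end{equation*}
Lemma \ref{lem.criterion} with $a=\bar\rho$ shows that $X$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.rational}]
Suppose that $X$ is rational. By Hironaka's theorem \cite{Hir}, a birational map $\PP^n\dashrightarrow X$ becomes a morphism after finitely many blow-ups of $\PP^n$ along submanifolds. The resulting manifold is a modification of $X$, and Theorem \ref{thm.main2} gives (ii). Since $\bar\rho\geq\Lambda_\gamma$, (ii) implies (iii). Finally, if (iii) holds, then $X$ is bimeromorphic to $\PP^n$ by Theorem \ref{thm.main1}. Being K\"ahler and Moishezon, $X$ is projective, and (i) follows.
\end{proof}

\section{K\"ahler manifolds with spectrally positive Ricci curvature}\label{sec.positive}

It remains to prove Theorem \ref{thm.main3}. On a manifold of Fano type, we will push the negative part of the Ricci curvature into a thin neighbourhood of the boundary divisor, while keeping it bounded.

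\begin{prop}[Manifolds of Fano type]\label{prop.Fano}
If $X$ is of Fano type, then there are $t>0$ and cohomologous K\"ahler metrics $\omega_j$ on $X$ such that $\liminf_{j\to\infty}\Lambda_\gamma(\omega_j)\geq t$ for every $\gamma>0$.
\end{prop}

\begin{proof}
Let $D$ be as in the definition, and fix a K\"ahler form $\omega_0\in2\pi c_1(-K_X-D)$. For a suitable $m\geq1$, the divisor $mD$ is cut out by a section $\zeta$ of a Hermitian line bundle, whose curvature form we call $m\theta$. Choose a smooth volume form $\Omega$ with Ricci form $\omega_0+\theta$, and set
\begin{equation*}
F_j=\big(\abs\zeta^2+1/j\big)^{-1/m},\qquad b_j=\big(1+j\abs\zeta^2\big)^{-1}.
\end{equation*}
By the klt condition, the $F_j$ are bounded in $L^{p_0}$ for some $p_0>1$. In this proof, $C$ does not depend on $j$.

\emph{Step 1: construction of the metrics.}
Let $\mathcal P$ be the set of $\omega_0$-plurisubharmonic functions with $\omega_0^n$-average zero. It is convex and compact in $L^1$. By the uniform exponential integrability of such functions \cite{Ti}, there are $t\in(0,1)$ and $p>1$ such that $e^{-t\psi}F_j$ is bounded in $L^p$, uniformly in $j$ and $\psi\in\mathcal P$. These functions also have a uniform positive lower bound.

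By Ko\l odziej's existence and stability theorems \cite{Ko1,Ko2}, for each $\psi\in\mathcal P$ the equation
\begin{equation*}
(\omega_0+\ddb\varphi)^n=c\,e^{-t\psi}F_j\,\Omega
\end{equation*}
has a unique continuous solution $\varphi\in\mathcal P$, where $c$ normalises the total mass. Moreover, $\norm\varphi_\infty\leq C$, and the map $\psi\mapsto\varphi$ is continuous. Schauder's theorem provides a fixed point $\varphi_j$. Bounded solutions of such equations with smooth positive right-hand side are smooth \cite{ST}, so $\omega_j=\omega_0+\ddb\varphi_j$ is a K\"ahler metric. From $\ddb\log(\abs\zeta^2+1/j)\geq-(1-b_j)\,m\theta$, we obtain
\begin{equation}\label{eq.Ricj}
\Ric(\omega_j)\geq t\omega_j+(1-t)\omega_0+b_j\theta\geq t\omega_j-Cb_j\,\omega_0 .
\end{equation}

\emph{Step 2: uniform geometry.}
By \eqref{eq.Ricj} and the Chern--Lu inequality, for a large constant $A$,
\begin{equation*}
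\Box_{\omega_j}\big(\log\tr_{\omega_j}\omega_0-A\varphi_j\big)\geq\tr_{\omega_j}\omega_0-An .
\end{equation*}
The maximum principle gives $\omega_0\leq C\omega_j$, and hence
\begin{equation}\label{eq.rhoj}
\rho_{\omega_j}\geq t-Cb_j .
\end{equation}
We have $0\leq b_j\leq1$ and $b_j\to0$ almost everywhere. Since the densities of $\omega_j^n$ are bounded in $L^p$, it follows that $\int_Xb_j\,\omega_j^n\to0$.

The volume of $\omega_j$ is fixed, and by \eqref{eq.rhoj} the function $(t-\rho_{\omega_j})_+$ tends to zero in $L^r(\omega_j^n)$ for every finite $r$. Aubry's theorem \cite{Au} states that smallness of this volume-normalised norm, for one $r$ larger than half the real dimension, bounds the diameter. Together with the lower Ricci bound \eqref{eq.rhoj}, this gives a uniform Sobolev inequality for the metrics $\omega_j$, see \cite{Ga}.

\emph{Step 3: the spectral bound.}
By the H\"older and Sobolev inequalities for $\omega_j$,
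\begin{equation*}
\int_Xb_ju^2\,\omega_j^n\leq\norm{b_j}_{L^n}\norm u_{L^{2n/(n-1)}}^2\leq o(1)\int_X\big(\abs{\nabla u}^2+u^2\big)\,\omega_j^n
\end{equation*}
for all smooth $u$. In view of \eqref{eq.rhoj}, we conclude that $\Lambda_\gamma(\omega_j)\geq t-o(1)$ for each fixed $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main3}]
Proposition \ref{prop.Fano} and Theorem \ref{thm.main2} show that (a) implies (b), and (b) implies (c) because $\bar\rho\geq\Lambda_\gamma$.

Assume (c). By Lemma \ref{lem.Bochner}, $X$ is projective, and for an ample line bundle $A$ there is a constant $C_A$ such that
\begin{equation*}
H^0\big(X,(T^*X)^{\otimes J}\otimes A^l\big)=0\qquad\text{whenever }l\geq1\text{ and }J\geq C_A\,l .
\end{equation*}
By \cite[Theorem 1.1]{CDP}, this vanishing is equivalent to rational connectedness, which proves (d).

Finally, let $n=2$. A rationally connected surface is rational. Every rational surface is obtained by blowing up points from $\PP^2$ or from a Hirzebruch surface. These surfaces are toric, and hence of Fano type. Thus (d) implies rationality, and rationality implies (a).
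\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AX1} G.~Antonelli and K.~Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, arXiv preprint (2024).

\bibitem{AX2} G.~Antonelli and K.~Xu, \emph{Connected sum of manifolds with spectral Ricci lower bounds}, arXiv preprint (2025).

\bibitem{Au} E.~Aubry, \emph{Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Br} G.~Brown, \emph{The sign of scalar curvature on K\"ahler blowups}, arXiv preprint (2024).

\bibitem{BW} R.~Buzano and S.~Wang, \emph{Perelman's entropy and Gromov--Hausdorff versus dynamical stability of round spheres}, arXiv preprint (2026).

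\bibitem{Ca} E.~Calabi, \emph{Extremal K\"ahler metrics}, in: Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982).

\bibitem{CDP} F.~Campana, J.-P.~Demailly and T.~Peternell, \emph{Rationally connected manifolds and semipositivity of the Ricci curvature}, in: Recent Advances in Algebraic Geometry, Cambridge Univ. Press (2015).

\bibitem{CMT} G.~Carron, I.~Mondello and D.~Tewodrose, \emph{Kato meets Bakry--\'Emery}, arXiv preprint (2023).

\bibitem{DSS} V.~Datar, H.~Seshadri and J.~Song, \emph{Metric rigidity of K\"ahler manifolds with lower Ricci bounds and almost maximal volume}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{Fu} K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. 140 (2018).

\bibitem{Ga} S.~Gallot, \emph{In\'egalit\'es isop\'erim\'etriques et analytiques sur les vari\'et\'es riemanniennes}, Ast\'erisque 163--164 (1988).

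\bibitem{Hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964).

\bibitem{Hi} N.~Hitchin, \emph{On the curvature of rational surfaces}, Proc. Sympos. Pure Math. 27, Part 2 (1975).

\bibitem{HNW} E.~Hupp, A.~Naber and K.-H.~Wang, \emph{Lower Ricci curvature and nonexistence of manifold structure}, Geom. Topol. 29 (2025).

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992).

\bibitem{Ko1} S.~Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem{Ko2} S.~Ko\l odziej, \emph{The Monge--Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer (2004).

\bibitem{LM} R.~Lazarsfeld and M.~Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

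\bibitem{LZZ} C.~Li, C.~Zhang and X.~Zhang, \emph{Mean curvature positivity and rational connectedness}, arXiv preprint (2021).

\bibitem{LZ} Y.~Liu and Z.~Zhuang, \emph{Characterization of projective spaces by Seshadri constants}, Math. Z. 289 (2018).

\bibitem{RC} Z.~Ran and H.~Clemens, \emph{A new method in Fano geometry}, Int. Math. Res. Not. (2000).

\bibitem{RT} P.~Reiser and F.~Tripaldi, \emph{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv preprint (2024).

\bibitem{ST} G.~Sz\'ekelyhidi and V.~Tosatti, \emph{Regularity of weak solutions of a complex Monge--Amp\`ere equation}, Anal. PDE 4 (2011).

\bibitem{Ti} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

\bibitem{WZ} H.~Wu and F.~Zheng, \emph{Examples of positively curved complete K\"ahler manifolds}, in: Geometry and Analysis, No.~1, Adv. Lect. Math. 17 (2011).

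\bibitem{Ya} S.-T.~Yau, \emph{Problem section}, in: Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982).

\bibitem{Zh} K.~Zhang, \emph{On the optimal volume upper bound for K\"ahler manifolds with positive Ricci curvature} (with an appendix by Y.~Liu), Int. Math. Res. Not. (2022).

\end{thebibliography}
\end{document}
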